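\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\title[A short proof for surfaces with $q=5$]{A short proof of the bound
$p_g\ge 8$ for surfaces with $q=5$ and no irrational pencil of genus $>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendes Lopes, Pardini and Pirola showed that a complex projective surface of
irregularity $5$ either fibres over a curve of genus $>1$ or has geometric
genus at least $8$. We give a short, self-contained proof. Its main step is to
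apply the Riemann--Roch theorem to the rank two bundle spanned by the global
$1$-forms. No analysis of the fixed part of the canonical system is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a smooth complex projective surface, of irregularity $q\ge 3$ and
geometric genus $p_g$, which admits no fibration over a curve of genus $>1$.
The theorem of Castelnuovo and de Franchis says that on such a surface
\begin{equation}\label{cdf}
\alpha\wedge\beta\ne 0\quad\text{whenever $\alpha,\beta\in H^0(\Omega^1_S)$
are linearly independent,}
\end{equation}
and a dimension count then gives $p_g\ge 2q-3$. Whether equality can occur for
$q\ge 4$ was asked in \cite{MP}. The values of $q$ for which it occurs are now
known:
\begin{itemize}
\item for $q=3$ it characterizes, up to birational equivalence, the symmetric
squares of curves of genus $3$ (\cite{HP}, \cite{Pi});
\item for $q=4$ it is attained by the surfaces of Schoen (\cite{Sch});
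\item for $q=5$ it was excluded by Mendes Lopes, Pardini and Pirola
(\cite{MPP});
\item for $q\ge 6$ it is excluded in a recent preprint of Du and Ling
(\cite{DL}), whose argument does not cover $q=5$.
\end{itemize}

This note contains a new proof of the main result of \cite{MPP}:

\begin{thm}\label{main}
If a smooth complex projective surface $S$ has $q(S)=5$ and carries no
irrational pencil of genus $>1$, then $p_g(S)\ge 8$.
\end{thm}

As in \cite{MPP}, combining this with \cite{Be} and \cite{MP} yields a
classification:

\begin{thm}\label{class}
A minimal surface $S$ of general type with $q(S)=5$ and $p_g(S)\le 7$ is one of
the following:
\begin{enumerate}
\item a product of curves of genera $2$ and $3$, with $p_g(S)=6$ and
$K_S^2=16$;
\item a diagonal quotient $(C_1\times C_2)/\Z_2$, where $\Z_2$ acts freely on
the curve $C_1$ of genus $7$ and with elliptic quotient on the curve $C_2$ of
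genus $2$; here $p_g(S)=7$ and $K_S^2=24$.
\end{enumerate}
\end{thm}

We follow \cite{MPP} in looking for incompatible bounds on $K_S^2$ when $S$ is
minimal and $p_g=7$. Let $r$ be the rank of the cup product
\[
H^0(\Omega^1_S)\otimes H^1(\OO_S)\longrightarrow H^1(\Omega^1_S).
\]
Causin and Pirola proved that $r\ge 17$ (\cite{CP}, see also \cite{CMP}), and
so Noether's formula gives $K_S^2\le 23$. We reprove their inequality in
\S\ref{sec:iso}, by observing that $\pp(H^0(\Omega^1_S))$ embeds in a sphere of
dimension $r-2$.

The difficult part of \cite{MPP} is the lower bound. It rests on the inequality
$K_S^2\ge 8\chi(S)$ of Barja, Naranjo and Pirola (\cite{BNP}), which requires
hypotheses on the fixed part of $|K_S|$. The remaining fixed parts are ruled
out case by case, using Reider's theorem, the birationality of the canonical
map and a count of the quadrics through the canonical image. In
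\S\ref{sec:bundle} we replace all of this by the inequality
\[
K_S^2\ge 2r-8,
\]
which holds whatever the fixed part is and gives $K_S^2\ge 26$. It comes from
estimating in two ways the Euler characteristic of the bundle
$F\subseteq\Omega^1_S$ spanned by the global $1$-forms. The lower estimate uses
a relation $\eta_1\wedge\eta_2+\eta_3\wedge\eta_4=0$. The idea of studying the
sheaf generated by four such forms is due to \cite{BNP}, and we choose the
forms as in \cite[\S 3]{MP}. The new ingredient is the upper estimate: the cup
product factors through $H^1(F)$, while $h^0(F)$ and $h^2(F)$ are at most $q$.

The same proof works for every $q=2^k+1\ge 5$ (Remark \ref{rem}), but we do not
recover the theorem of \cite{DL} for the other values of $q$.

\bigskip
\noindent{\bf Notation and conventions:} surfaces are smooth, projective and
defined over $\C$. An \emph{irrational pencil of genus $b$} is a morphism with
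connected fibres onto a smooth curve of genus $b>0$. We write
$V:=H^0(\Omega^1_S)$, $q:=\dim V$, $p_g:=h^0(K_S)$ and $\chi(S):=1-q+p_g$, and
$r$ is the rank defined above. For a vector space $W$, we denote by $\pp(W)$
and $\G(2,W)$ the varieties of subspaces of dimension $1$ and $2$.

\emph{In \S\ref{sec:iso} and \S\ref{sec:bundle}, $S$ is a surface with $q\ge 3$
and no irrational pencil of genus $>1$.}

\section{Isotropic classes}\label{sec:iso}

For $\alpha\in V$ set $u(\alpha):=[i\,\alpha\wedge\bar\alpha]\in H^2(S,\R)$,
and let $R$ be the real span of these classes. By polarization, $R\otimes\C$ is
spanned by the classes $[\alpha\wedge\bar\beta]$ with $\alpha,\beta\in V$, so
$\dim_\R R=r$. The intersection numbers are
$u(\alpha)u(\beta)=\int_S\alpha\wedge\beta\wedge\overline{\alpha\wedge\beta}$.
Hence by \eqref{cdf}:
\begin{equation}\label{eq:pos}
u(\alpha)^2=0,\qquad
u(\alpha)u(\beta)>0\ \text{ if $\alpha,\beta$ are independent.}
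\end{equation}
In particular $R$ contains a class $u(\alpha)+u(\beta)$ of positive square. By
the Hodge index theorem the intersection form on $R$ has signature $(1,r-1)$,
so the isotropic lines of $R$ form a sphere $Q$ of dimension $r-2$.

\begin{lem}\label{sphere}
The map $\pp(V)\to Q$, $[\alpha]\mapsto\R\,u(\alpha)$, is a $C^\infty$
embedding.
\end{lem}

\begin{proof}
The map is well defined and injective by \eqref{eq:pos}. As $\pp(V)$ is
compact, it remains to see that it is an immersion. A nonzero tangent vector at
$[\alpha]$ is the velocity of a path $[\alpha+t\beta]$, $t\in\R$, with
$\alpha,\beta$ independent. Write
\[
u(\alpha+t\beta)=u(\alpha)+tw+t^2u(\beta).
\]
The square of this class vanishes for all $t$, and the coefficient of $t^2$
gives $w^2=-2u(\alpha)u(\beta)<0$. So $w\notin\R\,u(\alpha)$, as required.
\end{proof}

The topology of $\pp(V)$ now bounds $r$ from below. Non-embedding theorems are
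put to a similar use, for linear maps on spaces of Hermitian matrices, in
\cite{HMW}.

\begin{cor}[Causin--Pirola]\label{17}
If $q=5$, then $r\ge 17$.
\end{cor}

\begin{proof}
If $r\le 16$, then by Lemma \ref{sphere} the $8$-manifold $\pp^4_\C$ embeds in
the $14$-sphere, hence in $\R^{14}$, with a normal bundle $N$ of rank $6$. In
the ring $H^*(\pp^4_\C,\Z_2)=\Z_2[x]/(x^5)$, where $\deg x=2$, the total
Stiefel--Whitney class of the tangent bundle is $(1+x)^5$, and $(1+x)^8=1$.
Therefore $w(N)=(1+x)^3$ and $w_6(N)=x^3\ne 0$. This is impossible, since the
normal bundle of a closed submanifold of Euclidean space has vanishing top
Stiefel--Whitney class (\cite[Cor.~11.4]{MS}).
\end{proof}

\section{The bundle spanned by the $1$-forms}\label{sec:bundle}

The first lemma is a slight variant of a result of Xiao (see
\cite[Prop.~2.2]{MP2} and \cite[\S 4.2]{MPP2}). We include its proof.

\begin{lem}\label{pencil}
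Let $f$ be a nonconstant rational function on $S$, let $c\in\C$ be general and
let $C$ be an irreducible component of the divisor of zeros of $f-c$. Then the
$2$-forms vanishing along $C$ have codimension $\ge q-1$ in $H^0(K_S)$.

In particular, the canonical image of $S$ is a surface.
\end{lem}

\begin{proof}
Blowing up points does not affect the statement. So, by Stein factorization, we
may assume that $C$ is a general fibre of a fibration $g\colon S\to B$, where
$B$ has genus $\le 1$.

The restriction $V\to H^0(\Omega^1_S|_C)$ is injective. Indeed, a form in the
kernel has zero cohomology class on $C$, hence on every smooth fibre. Thus it
pulls back to zero on these fibres, and it equals $g^*\eta$ for some
$\eta\in H^0(K_B)$. If $\eta\ne 0$, then $\eta$ has no zeros, so $g^*\eta$ has
none on the smooth fibre $C$. Hence $\eta=0$.

Fix independent forms $\alpha,\alpha'\in V$. Since $C$ is general,
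$\alpha\wedge\alpha'$ does not vanish along $C$. Hence both the spaces
\[
A:=\{h\in\C(C)\ :\ h\,\alpha|_C\in V|_C\},\qquad
D:=(\alpha\wedge V)|_C\subseteq H^0(K_S|_C)
\]
are nonzero. Wedging with $\alpha$ maps $V|_C$ onto $D$ with kernel
$A\,\alpha|_C$, so $\dim A+\dim D=q$. The products of elements of $A$ with
elements of $D$ lie in $(V\wedge V)|_C$. They span a space of dimension at
least $\dim A+\dim D-1=q-1$, because at a given point of $C$ they have at least
that many distinct orders. This proves the first assertion.

In particular $p_g\ge 2$, and we can take for $f$ a ratio of two $2$-forms. If
the canonical image were a curve, then $C$ would be mapped to a point and the
codimension would be $1<q-1$.
\end{proof}

\begin{lem}\label{rational}
Assume $p_g=2q-3$. If $\beta$ is a rational $1$-form such that
$\beta\wedge V\subseteq H^0(K_S)$, then $\beta\in V$.
\end{lem}

\begin{proof}
Suppose not, and set $V':=V\oplus\C\beta$. The wedge product maps
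$\bigwedge^2V'$ to $H^0(K_S)$. Since $\dim\G(2,V')=2q-2>p_g$, it vanishes on
some plane of $V'$. This plane meets $V$, so it has a basis $\alpha,f\alpha$,
where $\alpha\in V$ and $f$ is a nonconstant rational function.

Take $c$ and $C$ as in Lemma \ref{pencil}. Since $(f-c)\alpha\in V'$, the space
$(f-c)\alpha\wedge V$ is contained in $H^0(K_S)$. It has dimension $q-1$ by
\eqref{cdf}, and its elements vanish along $C$. Lemma \ref{pencil} now gives
$p_g\ge 2(q-1)$, a contradiction.
\end{proof}

By \eqref{cdf}, the wedge product defines a morphism
\[
\pi\colon\G(2,V)\longrightarrow|K_S|.
\]
It is a linear projection whose centre misses the Grassmannian, so it is
finite. This is the proof of the inequality $p_g\ge 2q-3$. If equality holds,
then $\pi$ is surjective and its degree is the Pl\"ucker degree of $\G(2,V)$,
which is $>1$ for $q\ge 4$.

\begin{prop}\label{lower}
If $S$ is minimal, $q\ge 4$ and $p_g=2q-3$, then
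\[
K_S^2\ge 2r-8.
\]
\end{prop}

\begin{proof}
Let $F\subseteq\Omega^1_S$ be the double dual of the subsheaf generated by $V$.
It is locally free of rank $2$, and $V$ generates it outside a finite set.
Write $|K_S|=|M|+Z$, with $Z\ge 0$ the fixed part. Since $\pi$ is surjective,
the line bundle $\det F\subseteq\OO_S(K_S)$ is generated outside a finite set
by the whole of $H^0(K_S)$. Hence $\det F=\OO_S(M)$.

\smallskip
\noindent{\bf Step 1:} $\chi(F)\le 2q-r$.

We have $H^0(F)=V$. For $\alpha\in V$ the map $\alpha\colon\OO_S\to\Omega^1_S$
factors through $F$, so the cup product
$V\otimes H^1(\OO_S)\to H^1(\Omega^1_S)$ factors through $H^1(F)$. Hence
$h^1(F)\ge r$. Finally, $F$ agrees with $\Omega^1_S$ at the generic point, so
every homomorphism $F\to\OO_S(K_S)$ is the wedge product with a rational
$1$-form $\beta$. Such a form satisfies $\beta\wedge V\subseteq H^0(K_S)$, and
so it lies in $V$ by Lemma \ref{rational}. By Serre duality,
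$h^2(F)=\dim\Hom(F,\OO_S(K_S))\le q$.

\smallskip
\noindent{\bf Step 2:} $2\chi(F)\ge 4\chi(S)-K_S^2$.

Let $\Gamma\in|M|$ be general. By Lemma \ref{pencil} and Bertini's theorem,
$\Gamma$ is reduced and irreducible. Since $\deg\pi>1$, two distinct planes
$\langle\eta_1,\eta_2\rangle$ and $\langle\eta_3,\eta_4\rangle$ of $V$ are
mapped by $\pi$ to $\Gamma+Z$. We choose their bases so that
\begin{equation}\label{eq:lagr}
\eta_1\wedge\eta_2+\eta_3\wedge\eta_4=0\quad\text{in }H^0(\det F)
\end{equation}
and $\eta_3\notin\langle\eta_1,\eta_2\rangle$. The sections
$\eta_1\wedge\eta_2$ and $\eta_1\wedge\eta_3$ of $\det F$ are independent by
\eqref{cdf}, and the first has the irreducible divisor $\Gamma$. So they have
finitely many common zeros, and the map
\[
e:=(\eta_1,\dots,\eta_4)\colon\OO_S^{\oplus 4}\longrightarrow F
\]
has a cokernel $T$ with finite support. Define
\[
j\colon F^\vee\longrightarrow\OO_S^{\oplus 4},\qquad
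j(v):=\bigl(-v(\eta_2),\,v(\eta_1),\,-v(\eta_4),\,v(\eta_3)\bigr).
\]
Contracting \eqref{eq:lagr} with $v$ gives $e(j(v))=0$. Up to an automorphism
of $\OO_S^{\oplus4}$, the map $j$ is the transpose of $e$. Hence, away from the
support of $T$, it is injective on fibres and identifies $F^\vee$ with the rank
$2$ bundle $\ker e$. Both $F^\vee$ and $\ker e$ are reflexive, so they are
identified everywhere, and the sequence
\[
0\longrightarrow F^\vee\longrightarrow\OO_S^{\oplus 4}\longrightarrow F
\longrightarrow T\longrightarrow 0
\]
is exact. It follows that $\chi(F)+\chi(F^\vee)\ge 4\chi(S)$. On the other
hand, $K_S$ is nef because $S$ is minimal and $p_g>0$, so the Riemann--Roch
theorem gives
\[
\chi(F)-\chi(F^\vee)=-K_SM=-K_S^2+K_SZ\ge-K_S^2.
\]
The sum of these two inequalities is the claim of Step 2.

\smallskip
Since $\chi(S)=q-2$, the two steps together give $4q-2r\ge 4q-8-K_S^2$.
\end{proof}

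\section{Proofs of Theorem \ref{main} and Theorem \ref{class}}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses and the conclusion are birationally invariant, so we take $S$
minimal. We know that $p_g\ge 2q-3=7$. Suppose that $p_g=7$. Then $\chi(S)=3$,
and $h^{1,1}(S)\ge r\ge 17$ by Corollary \ref{17}. Hence
\[
c_2(S)=2-4q+2p_g+h^{1,1}(S)\ge 13,
\]
and Noether's formula gives $K_S^2=36-c_2(S)\le 23$. But Proposition
\ref{lower} gives $K_S^2\ge 2\cdot 17-8=26$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The deduction is that of \cite{MPP}. By \cite{Be}, a minimal surface of general
type satisfies $p_g\ge 2q-4$, with equality only for a product of curves of
genera $2$ and $q-2$. So $p_g(S)\le 6$ leads to the first case.

If $p_g(S)=7$, then $S$ has an irrational pencil of genus $>1$ by Theorem
\ref{main}. By \cite[Thm.~1.1]{MP}, a minimal surface of general type with such
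a pencil, $q\ge 5$ and $p_g=2q-3$ has $K^2=8\chi$, and it is either a product
of two curves of genus $3$ or a quotient as in the second case, with $C_1$ of
genus $2q-3$. The product has $q=6$, so we are in the second case.
\end{proof}

\begin{rem}\label{rem}
Let $q=2^k+1\ge 5$, and let $S$ be a minimal surface of irregularity $q$ with
no irrational pencil of genus $>1$. In $\Z_2[x]/(x^q)$ one has
$(1+x)^{-q}=(1+x)^{q-2}$, so the proof of Corollary \ref{17} shows that
$\pp^{q-1}_\C$ does not embed in $\R^{4q-6}$. Thus $r\ge 4q-3$, which is the
bound of \cite{CMP}. If $p_g$ were equal to $2q-3$, then Noether's formula
would give $K_S^2\le 8q-17$, whereas Proposition \ref{lower} would give
$K_S^2\ge 8q-14$. Hence $p_g\ge 2q-2$.
\end{rem}

\end{document}
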